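\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cZ{\mathcal{Z}}
\def\fM{\mathfrak{M}}
\def\EM{\mathcal{E}^{[\mathfrak{M}]}}
\def\om{\omega}
\def\de{\delta}
\def\ep{\varepsilon}
\def\vh{\varphi}
\def\mg{\mathsf{mg}}
\def\wmg{\mathsf{wmg}}
\def\dc{\mathsf{dc}}
\def\ai{\mathsf{ai}}

\title[The classes in which Joris's theorem holds]{The ultradifferentiable classes in which Joris's theorem holds}
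\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Joris, a function with two smooth coprime powers is itself smooth.
We determine all ultradifferentiable classes, of Roumieu or Beurling type and defined by an arbitrary weight matrix, in which this remains true.
In dimension at least two it is true if and only if the matrix has moderate growth, whether or not the class is quasianalytic.
On the line the same criterion applies to non-quasianalytic classes, while for quasianalytic ones the exact condition is derivation closedness together with moderate growth up to a subadditive error.
In particular, there are quasianalytic Denjoy--Carleman classes in which the theorem holds on the line and fails in the plane.
We also replace the powers by ultradifferentiable curve germs, with no loss of regularity.
\end{abstract}

\maketitle

\section{Introduction}

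Joris \cite{Joris82} proved that $f^p,f^q\in C^\infty$ implies $f\in C^\infty$ if $p$ and $q$ are coprime; see \cite{DKP85,JP87} for complex valued $f$.
Building on an argument posted on MathOverflow by the user fedja, Thilliez \cite{Thilliez20} obtained the same implication in Denjoy--Carleman classes of moderate growth on the line.
Nenning, Rainer, and Schindl \cite{NRS21,NRS22} extended it to all dimensions and to the classes $\EM$ given by an \emph{admissible} weight matrix $\fM$.
Admissibility has three parts: a lower bound which puts the analytic functions into the class, a regularity condition which implies stability under composition, and moderate growth.

These papers leave open which classes actually have the property, and they contain evidence in both directions.
The implication fails for the non-quasianalytic weights $k!\,e^{\lambda k^2}$, which lack moderate growth \cite[Remark 2.2.3]{Thilliez20}.
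But in the usual quasianalytic Denjoy--Carleman classes on the line it holds without moderate growth \cite{Thilliez10}, \cite[Remark 2.2.4]{Thilliez20}.

We give necessary and sufficient conditions for every weight matrix and every dimension.
The main point is that moderate growth is necessary as soon as there are two variables, even if the class is quasianalytic.
The quasianalytic classes on the line are the only exception, and they are governed by a new, weaker condition.
Since cutoff functions are not available, the counterexamples are built from trigonometric polynomials.
The positive results come from an estimate for the Taylor series at a single point.

After fixing notation in Sections \ref{sec:classes} and \ref{sec:conditions}, we state the characterization in Theorems \ref{thm:A} and \ref{thm:B}.
Sufficiency is proved in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}.
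Section \ref{sec:Banach} covers infinite dimensional domains.
In Section \ref{sec:nonlinear} we pass from powers to ultradifferentiable curve germs.

\subsection{Ultradifferentiable classes}\label{sec:classes}

We follow the conventions of \cite{NRS22}.
A \emph{weight sequence} is a positive log-convex sequence $M=(M_k)_{k\ge0}$ with $M_0=1\le M_1$ and $M_k^{1/k}\to\infty$.
We write $\mu_k:=M_k/M_{k-1}$ and $m_k:=M_k/k!$, and likewise $n_k:=N_k/k!$.
A \emph{weight matrix} $\fM$ is a non-empty set of weight sequences, any two of which are pointwise comparable.
For a smooth complex valued function $f$ on an open set $U\subseteq\R^d$ and $K\subseteq U$ put
\[
 \|f\|^M_{K,\rho}:=\sup_{x\in K}\,\sup_{k\in\N}\frac{\|f^{(k)}(x)\|}{\rho^kM_k},
\]
where $\|f^{(k)}(x)\|$ is the operator norm of the $k$-th derivative.
Then $f$ lies in the \emph{Roumieu class} $\cE^{\{\fM\}}(U)$ if for each compact $K\subseteq U$ this is finite for some $M\in\fM$ and some $\rho>0$.
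It lies in the \emph{Beurling class} $\cE^{(\fM)}(U)$ if this is finite for all compact $K\subseteq U$, all $M\in\fM$, and all $\rho>0$.
The symbol $\EM$ denotes either class.
Both are algebras, and membership is a local property.

The class is \emph{quasianalytic} if a function of class $\EM$ on an interval vanishes identically as soon as it is flat at one point.
We use the following form of the Denjoy--Carleman theorem; see \cite[Section 4]{Schindl16} and \cite{Rainer22}.
The class $\cE^{\{\fM\}}$ is non-quasianalytic if and only if $\sum_k1/\mu_k<\infty$ for some $M\in\fM$, and then $\cE^{(M)}(\R)$ contains non-zero functions with compact support.
The class $\cE^{(\fM)}$ is non-quasianalytic if and only if the series converges for all $M\in\fM$, and then $\cE^{(\fM)}(\R)$ contains such functions.

\subsection{Growth conditions}\label{sec:conditions}

The \emph{associated function} of a weight sequence $M$ is
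\[
 \om_M(t):=\sup_{k\in\N}\log\frac{t^k}{M_k}\quad(t>0),\qquad \om_M(0):=0.
\]
It is increasing, vanishes on $[0,1]$, and is a convex function of $\log t$.
Moreover, $\log t=o(\om_M(t))$ as $t\to\infty$, and $M_k=\sup_{t>0}t^ke^{-\om_M(t)}$.
We also need
\[
 \om_M^\circ(t):=\inf_{0<s\le t}\frac ts\big(1+\om_M(s)\big)=\inf_{\lambda\ge1}\lambda\big(1+\om_M(t/\lambda)\big),\qquad t>0.
\]
The function $\om^\circ_M(t)$ is increasing and $\om_M^\circ(t)/t$ is decreasing, so $\om^\circ_M$ is subadditive.
We have $1\le\om_M^\circ\le1+\om_M$, and $\om_M^\circ(t)\le t$ for $t\ge1$.

\begin{definition*}
A pair $(M,N)$ of weight sequences satisfies one of the following conditions if the corresponding inequality holds with some constant $C\ge1$:
\begin{align*}
 \mg&: & M_{j+k}&\le C^{j+k}N_jN_k && (j,k\in\N),\\
 \dc&: & M_{k+1}&\le C^{k+1}N_k && (k\in\N),\\
 \wmg&: & 2\om_N(t)&\le\om_M(Ct)+C\om_M^\circ(t) && (t>0),\\
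 \ai&: & m_l^{1/l}&\le C\,n_k^{1/k} && (1\le l\le k).
\end{align*}
If $\mathsf P$ is a condition on pairs, then a weight matrix $\fM$ \emph{satisfies} $[\mathsf P]$ if
\begin{align*}
 \forall M\in\fM\ \exists N\in\fM &: (M,N)\text{ satisfies }\mathsf P &&\text{(Roumieu case)},\\
 \forall N\in\fM\ \exists M\in\fM &: (M,N)\text{ satisfies }\mathsf P &&\text{(Beurling case)}.
\end{align*}
\end{definition*}

Thus $[\mg]$ is \emph{moderate growth}, $[\dc]$ is \emph{derivation closedness}, and $[\ai]$ is the \emph{almost increasing} condition familiar from the study of inverse closed classes.
We call $[\wmg]$ \emph{weak moderate growth}: if $\om_M^\circ$ is replaced by $1$, it turns into $[\mg]$.
It follows from either of $[\mg]$ and $[\ai]$; see Lemmas \ref{lem:omega} and \ref{lem:ai}.

\subsection{Main results}

In the next two theorems $\fM$ is any weight matrix, $U\subseteq\R^d$ is open and non-empty, and $p,q\ge2$ are coprime integers.

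\begin{theorem}\label{thm:A}
Assume that $d\ge2$ or that $\EM$ is non-quasianalytic. The following are equivalent:
\begin{enumerate}
 \item Every $f:U\to\C$ with $f^p,f^q\in\EM(U)$ belongs to $\EM(U)$.
 \item Every $f:U\to\R$ with $f^k\in\EM(U)$ for all $k\ge2$ belongs to $\EM(U)$.
 \item $\fM$ satisfies $[\mg]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Assume that $d=1$ and that $\EM$ is quasianalytic. Then each of \textup{(1)} and \textup{(2)} is equivalent to:
\begin{enumerate}
 \item[(3$'$)] $\fM$ satisfies $[\dc]$ and $[\wmg]$.
\end{enumerate}
\end{theorem}

In particular, (1) does not depend on $U$, $p$, or $q$.
If it is true, we say that \emph{Joris's theorem holds for $\EM$ in dimension $d$}.
The case $\fM=\{M\}$ gives the following.

\begin{corollary}\label{cor:DC}
Let $\cE^{[M]}$ be a quasianalytic, derivation closed Denjoy--Carleman class with $m$ log-convex.
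If $M$ does not have moderate growth, then Joris's theorem holds for $\cE^{[M]}$ in dimension one and in no other dimension.
\end{corollary}

Such $M$ exist, by Remark \ref{rem:examples}.
For each of them there is a $g\in\cE^{[M]}(\R^2)$ such that $z^2=g$ has a smooth solution outside the class.
So Thilliez's theorem \cite{Thilliez10} on smooth roots of monic polynomials with quasianalytic coefficients does not extend to several variables.
Whether it does was asked in \cite[Section 1.1]{NRS21}.

The Braun--Meise--Taylor class $\cE^{[\om]}$ of any weight function $\om$ is given by a weight matrix of moderate growth \cite[Section 4.5]{NRS21}.
Hence Joris's theorem holds in all these classes.
This corrects the statement after \cite[Corollary 1.2]{NRS22} that $\om$ must be equivalent to a concave weight.
The argument offered there, in Remark 4.3, uses the corresponding property of the germ $t\mapsto(1+t)^{-1}-1$, which does not follow from the case of powers.

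\section{Proof of sufficiency}\label{sec:suff}

\subsection{Preliminaries}

All our conditions on pairs persist if $M$ is decreased or $N$ is increased.
Therefore they can be \emph{chained}.
Suppose that $\fM$ satisfies $[\mathsf P]$ and $[\mathsf P']$, and prescribe $M\in\fM$ in the Roumieu case and $N\in\fM$ in the Beurling case.
Then there is a chain $M\le L\le N$ in $\fM$ such that $(M,L)$ satisfies $\mathsf P$ and $(L,N)$ satisfies $\mathsf P'$.

For $A>1$ and $b>0$ consider the following conditions, each required for some $C\ge1$ and all $t>0$:
\begin{align*}
 \mg_A&: & A\,\om_N(t)&\le\om_M(Ct)+C,\\
 \dc_b&: & \om_N(t)+b\log t&\le\om_M(Ct)+C,\\
 \wmg_A&: & A\,\om_N(t)&\le\om_M(Ct)+C\om_M^\circ(t).
\end{align*}
The first two equivalences in the next lemma are standard; cf.\ \cite[Section 3]{Komatsu73}.

\begin{lemma}\label{lem:omega}
For any $A>1$ and $b>0$, the conditions $[\mg]$, $[\dc]$, $[\wmg]$ are equivalent to $[\mg_A]$, $[\dc_b]$, $[\wmg_A]$, respectively.
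\end{lemma}

\begin{proof}
For a single pair, $\mg$ implies $\mg_2$ and $\dc$ implies $\dc_1$, by the definition of $\om_M$.
The converses follow from $M_k=\sup_t(Ct)^ke^{-\om_M(Ct)}$.
It remains to see that the values of $A$ and $b$ are irrelevant.
If $M\le L\le N$ and both $(M,L)$ and $(L,N)$ satisfy $\wmg_A$, then
\[
 A^2\om_N(t)\le A\om_L(Ct)+AC\om_L^\circ(t)\le\om_M(C^2t)+(C^2+AC)\om_M^\circ(t).
\]
So $[\wmg_A]$ implies $[\wmg_{A^2}]$.
In the same way $[\mg_A]$ implies $[\mg_{A^2}]$, and $[\dc_b]$ implies $[\dc_{2b}]$.
Decreasing $A$ or $b$ only weakens the conditions.
\end{proof}

\begin{lemma}\label{lem:ai}
Condition $[\mg]$ implies $[\dc]$ and $[\wmg]$. Condition $[\ai]$ implies $[\wmg]$.
\end{lemma}

\begin{proof}
The first assertion is clear from Lemma \ref{lem:omega} and $\om_M^\circ\ge1$.
Let $M\le N$ satisfy $\ai$, let $0<s\le t$, and put $l:=\lceil1+\om_M(s)\rceil$.
Then $M_l\ge(s/e)^l$, so $m_l^{1/l}\ge s/(el)$.
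For $k\ge l$ we get $t^k/N_k\le(Celt/s)^k/k!\le e^{Celt/s}$.
For $k<l$ we have $t^k/N_k\le(t/s)^le^{\om_M(s)}\le e^{lt/s}$.
Since $l\le2(1+\om_M(s))$, it follows that $\om_N\le2Ce\,\om_M^\circ$.
\end{proof}

\subsection{An estimate for jets}

The regularized quotient in the next proof, and the idea of estimating its $\bar\partial$-derivative in $L^2$, are due to fedja and Thilliez \cite{Thilliez20}.
We apply them to Taylor polynomials, so that no almost analytic extension is needed.

\begin{proposition}\label{prop:jet}
Let $j\ge2$ be an integer and $A:=j(j+1)$. There is a constant $C$, depending only on $j$, with the following property.
Let $M$ be a weight sequence and $\om:=\om_M$.
Let $f$ be a smooth germ at $0\in\R$ such that $g:=f^j$ and $h:=f^{j+1}$ satisfy $|g^{(l)}(0)|,|h^{(l)}(0)|\le M_l$ for all $l\in\N$.

\textup{(i)} For all $k\ge1$,
\[
 |f^{(k)}(0)|\le C^k\sup_{t\ge1}t^{k+1}e^{-\om(t)/A}.
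\]

\textup{(ii)} If $\om^\circ(t)=o(t)$ as $t\to\infty$ and $|g(0)|\ge c>0$, then for all $k\ge k_0(j,M,c)$,
\[
 |f^{(k)}(0)|\le C^k\Big(M_{k+1}+\sup\big\{t^{k+1}e^{-\om(t)/A}: t\ge1,\ \om^\circ(t)\le4k\big\}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $f$ is not flat at $0$.
Fix $k\ge1$. The letter $C$ denotes varying constants that depend only on $j$.
For $t\ge1$ put
\begin{gather*}
 \nu(t):=\#\{l\ge1:\mu_l\le t\},\qquad D_t:=\{z\in\C:|z|\le k/t\},\\
 \ep_t:=e^{-\om(t)-\nu(t)},\qquad \de_t:=\ep_t^{1/(j+1)}.
\end{gather*}
Note that $\de_t\le1$ is decreasing and tends to $0$ faster than any power of $1/t$.
Let $P_t$ and $Q_t$ be the Taylor polynomials of order $\nu(t)$ of $g$ and $h$ at $0$.

\emph{Step 1: the polynomials.} We claim that on $D_t$
\begin{gather}
 |P_t|,\,|Q_t|\le e^k,\qquad |P_t^{j+1}-Q_t^j|\le C^k\ep_t,\label{eq:PQ}\\
 |P_{2t}-P_t|,\,|Q_{2t}-Q_t|\le C^k\ep_t.\label{eq:PP}
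\end{gather}
Write $\nu=\nu(t)$ and $b_l:=M_lt^{-l}$.
Then $1=b_0\ge b_1\ge\dots\ge b_\nu=e^{-\om(t)}$, which gives the first bound, and $b_lb_{l'}\le b_{l+l'}$.
If indices $l_i\le\nu$ have a sum greater than $\nu$, then lowering them until their sum is $\nu$ shows that $\prod_ib_{l_i}\le e^{-\om(t)}$.
So for $l>\nu$ the coefficient of $z^l$ in $P_t^{j+1}-Q_t^j$ has modulus at most $2e^{-\om(t)}((j+1)t)^l/l!$.
For $l\le\nu$ it vanishes, because $g^{j+1}=h^j$.
Furthermore,
\begin{equation}\label{eq:block}
 M_l\le(2t)^{l-\nu}M_\nu\le(2t)^le^{-\om(t)}\qquad\text{for }\nu(t)<l\le\nu(2t).
\end{equation}
The claim now follows from $\sum_{l>\nu}x^l/l!\le e^{-\nu}e^{ex}$ for $x\ge0$.
From \eqref{eq:PQ} we get
\begin{equation}\label{eq:Q}
 |Q_t|\le C^k\max\{|P_t|,\de_t\}^{1+1/j}\qquad\text{on }D_t.
\end{equation}

\emph{Step 2: approximate Cauchy integrals.}
The function $\kappa_\de(w):=\bar w/\max\{|w|,\de\}^2$ on $\C$ satisfies $|\kappa_\de(w)|\le1/\max\{|w|,\de\}$ and has Lipschitz constant $\de^{-2}$. Set
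\[
 u_t:=Q_t\,\kappa_{\de_t}(P_t),\qquad I(t):=\frac{k!}{2\pi i}\int_{\partial D_t}\frac{u_t(z)}{z^{k+1}}\,dz.
\]
By \eqref{eq:PQ} and \eqref{eq:Q}, $|I(1)|\le C^k$.

We show that $I(t)\to f^{(k)}(0)$ as $t\to\infty$; here the $O$-constants may depend on everything but $t$.
Let $a$ be the vanishing order of $g$ at $0$, let $a':=a+k+1$, and let $T$ be the Taylor polynomial of $f$ of order $a'-1$.
The terms of degree at least $a'$ in $P_t$ or $Q_t$ contribute at most $b_{a'}e^k=O(t^{-a'})$ on $D_t$.
Since $h=fg$, we obtain $Q_t-TP_t=O(t^{-a'})$ on $D_t$.
Also, $|P_t|\ge c't^{-a}>\de_t$ on $\partial D_t$ for some $c'>0$ and large $t$.
Hence $u_t=Q_t/P_t=T+O(t^{-k-1})$ on $\partial D_t$, and $I(t)=f^{(k)}(0)+O(1/t)$. Consequently,
\begin{equation}\label{eq:telescope}
 |f^{(k)}(0)|\le C^k+\sum_{t\in\{1,2,4,\dots\}}|I(2t)-I(t)|.
\end{equation}

\emph{Step 3: proof of \textup{(i)}.} On $D_{2t}$ write
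\[
 u_{2t}-u_t=Q_{2t}\big(\kappa_{\de_{2t}}(P_{2t})-\kappa_{\de_t}(P_{2t})\big)+\big(Q_{2t}\kappa_{\de_t}(P_{2t})-Q_t\kappa_{\de_t}(P_t)\big).
\]
The first summand vanishes unless $|P_{2t}|<\de_t$, and then its modulus is at most $C^k\de_t^{1/j}$, by \eqref{eq:Q} for $2t$.
The modulus of the second is at most $C^k\ep_t\de_t^{-2}\le C^k\de_t^{1/j}$, by \eqref{eq:PP} and $j\ge2$. So
\begin{equation}\label{eq:uu}
 |u_{2t}-u_t|\le C^k\de_t^{1/j}\qquad\text{on }D_{2t}.
\end{equation}
The function $u_t$ is locally Lipschitz. We have $\bar\partial u_t=\de_t^{-2}Q_t\overline{P_t'}$ on $\{|P_t|<\de_t\}$, and $\bar\partial u_t=0$ at almost all other points.
Since $\deg P_t\le\nu(t)$, the area formula gives $\int_{\{|P_t|<\de_t\}}|P_t'|^2\le\pi\de_t^2\nu(t)$.
By \eqref{eq:Q} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dbar}
 \int_{D_t}|\bar\partial u_t|\le C^k\de_t^{1/j}\nu(t)^{1/2}\,\frac kt.
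\end{equation}
We move the contour in $I(t)$ to $\partial D_{2t}$ by Stokes' theorem and then replace $u_t$ by $u_{2t}$.
Using \eqref{eq:dbar}, \eqref{eq:uu}, and $k!\le k^k$, we find
\begin{equation}\label{eq:II}
 |I(2t)-I(t)|\le C^kt^k\de_t^{1/j}\big(1+\nu(t)^{1/2}\big)\le C^kt^ke^{-\om(t)/A},
\end{equation}
because $\de_t^{1/j}=e^{-\om(t)/A}e^{-\nu(t)/A}$.
Now (i) follows from \eqref{eq:telescope}, since the sum of $1/t$ over $t\in\{1,2,4,\dots\}$ is $2$.

\emph{Step 4: proof of \textup{(ii)}.}
For the terms of \eqref{eq:telescope} with $\om^\circ(t)\le4k$ we keep \eqref{eq:II}.
Let $t$ be a power of $2$ with $\om^\circ(t)>4k$, and put $r:=k/t$.
Then $t>4k$ and
\[
 r\le\frac{\om^\circ(t)}{4t}\le\frac{\om^\circ(4k)}{16k},
\]
which is at most $1/4$ and tends to $0$ as $k\to\infty$.
For $1\le s\le t$ the definition of $\om^\circ$ gives $4sr\le1+\om(s)$. So, by \eqref{eq:block},
\[
 |P_{2s}-P_s|\le e^{-\om(s)}(e^{2sr}-1)\le2sr\,e^{2sr-\om(s)}\le4sr\,e^{-\om(s)/2}\qquad\text{on }D_t.
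\]
Also $|P_1-g(0)|\le e^r-1\le2r$ on $D_t$.
Summing over the powers $s$ of $2$, we see that $P_t$ and $P_{2t}$ differ from $g(0)$ on $D_t$ by at most $Br$, where $B$ depends only on $M$.
For $k\ge k_0(j,M,c)$ we thus have
\[
 |P_t|,\,|P_{2t}|\ge c/2>\max\{\de_{4k},2^{-k}\}\qquad\text{on }D_t.
\]
Then $u_t=Q_t/P_t$ and $u_{2t}=Q_{2t}/P_{2t}$ are holomorphic on $D_t$.
By \eqref{eq:PQ} and \eqref{eq:PP}, $|u_{2t}-u_t|\le C^k\ep_t$ on $D_{2t}$.
Hence
\[
 |I(2t)-I(t)|\le C^kt^ke^{-\om(t)}\le C^kM_{k+1}/t,
\]
and (ii) follows.
\end{proof}

\subsection{Sufficiency in Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:suffproof}

Clearly (1) implies (2). We show that each of (3) and (3$'$) implies (1).

Let $f^p,f^q\in\EM(U)$. Then $f$ is smooth, by Joris's theorem.
With $j:=pq$, both $g:=f^j$ and $h:=f^{j+1}$ are monomials in $f^p$ and $f^q$, so they lie in $\EM(U)$.
Put $A:=j(j+1)$. Let $K\subseteq U$ be compact, and prescribe $M\in\fM$ in the Roumieu case and $N\in\fM$ in the Beurling case.
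It suffices to find the other sequence in $\fM$ and a constant $D$ such that, for every $\rho>0$,
\begin{equation}\label{eq:goal}
 B:=\max\{1,\|g\|^M_{K,\rho},\|h\|^M_{K,\rho}\}<\infty\quad\Longrightarrow\quad\|f\|^N_{K,D\rho}<\infty.
\end{equation}
If $B<\infty$, then Proposition \ref{prop:jet} applies to the germs
\begin{equation}\label{eq:germs}
 z\mapsto B^{-1}f(x+zv/\rho),\qquad x\in K,\ \|v\|=1.
\end{equation}

\begin{proof}[Proof of \textup{(3)} $\Rightarrow$ \textup{(1)}]
Choose a chain $M\le L\le N$ such that $(M,L)$ satisfies $\mg_A$ and $(L,N)$ satisfies $\dc$, both with a constant $H$. Then
\[
 t^{k+1}e^{-\om_M(t)/A}\le e^Ht^{k+1}e^{-\om_L(t/H)}\le e^HH^{k+1}L_{k+1}\le e^HH^{2k+2}N_k.
\]
By Proposition \ref{prop:jet}(i), the directional derivatives satisfy
\[
 |d_v^kf(x)|\le Be^HH^2(CH^2\rho)^kN_k,\qquad x\in K,\ \|v\|=1,\ k\ge1.
\]
As in \cite{NRS22}, the polarization inequality $\|f^{(k)}(x)\|\le(2e)^k\sup_{\|v\|=1}|d_v^kf(x)|$ (see \cite[7.13]{KM97}) yields \eqref{eq:goal}.
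\end{proof}

\begin{proof}[Proof of \textup{(3$'$)} $\Rightarrow$ \textup{(1)}]
We work near a point of $U\subseteq\R$, say $0$.
If $f$ is flat at $0$, then so is $g$, and $f$ vanishes near $0$ by quasianalyticity.
Otherwise $f=x^af_0$ with $f_0$ smooth and $f_0(0)\ne0$.
By $[\dc]$ and the formula $u(x)/x=\int_0^1u'(sx)\,ds$, valid if $u(0)=0$, the functions $f_0^j$ and $f_0^{j+1}$ are of class $\EM$ near $0$.
So we may assume that $f$ has no zeros in $U$.

Choose a chain $M\le L\le N$ such that $(M,L)$ satisfies $\wmg_{2A}$ and $(L,N)$ satisfies $\dc$, both with a constant $H$.
Let $\gamma:=\lim_{t\to\infty}\om_M^\circ(t)/t\in[0,1]$.
If $\gamma>0$, then for $t\ge1$
\[
 H\om_M^\circ(t)\le Ht\le\om_M^\circ(Ht/\gamma)\le1+\om_M(Ht/\gamma).
\]
Thus $(M,L)$ satisfies $\mg_A$, and the previous proof applies.

Let $\gamma=0$. If $\om_M^\circ(t)\le4k$, then $\om_M(t)\ge A\om_L(t/H)-4Hk$, whence
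\[
 t^{k+1}e^{-\om_M(t)/A}\le e^{4Hk}H^{2k+2}N_k.
\]
Moreover, $M_{k+1}\le H^{k+1}N_k$.
Apply Proposition \ref{prop:jet}(ii) to the germs \eqref{eq:germs}, with $c:=B^{-j}\min_K|g|$.
We obtain
\[
 |f^{(k)}(x)|\le2BH^2(Ce^{4H}H^2\rho)^kN_k,\qquad x\in K,\ k\ge k_0.
\]
The finitely many derivatives of order less than $k_0$ are bounded on $K$, so \eqref{eq:goal} holds.
\end{proof}

\section{Proof of necessity}\label{sec:nec}

A \emph{counterexample on $\R^d$} is a function $F:\R^d\to\R$ with $F^2,F^3\in\EM(\R^d)$ and $F\notin\EM(\R^d)$.
All powers $F^k$ with $k\ge2$ then lie in $\EM(\R^d)$.

\subsection{Preliminaries}

In this section \emph{periodic} means $2\pi$-periodic in each variable.
We write $\|\cdot\|^M_\rho:=\|\cdot\|^M_{\R^d,\rho}$.
Let $\cB^{(M)}$ be the Fr\'echet space of smooth functions on $\R^d$ for which these norms are finite for all $\rho>0$.
Complex conjugation and multiplication are continuous on $\cB^{(M)}$, since $\|uv\|^M_{2\rho}\le\|u\|^M_\rho\|v\|^M_\rho$.
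In particular, if $\phi_n\to\phi$ in $\cB^{(M)}$, then, with all limits taken in $\cB^{(M)}$,
\begin{equation}\label{eq:algebra}
 \phi_nu_n,\ u_n^2,\ u_n^3\to0\quad\Longrightarrow\quad(\phi_n+u_n)^k\to\phi^k\quad\text{for }k=2,3.
\end{equation}

The \emph{degree} of a trigonometric polynomial $v$ is the largest Euclidean norm of its frequencies. Bernstein's inequality gives
\begin{equation}\label{eq:Bernstein}
 \|v\|^M_\rho\le\|v\|_\infty\,e^{\om_M((\deg v)/\rho)}.
\end{equation}
The Fourier coefficients of a smooth periodic $v:\R\to\C$ satisfy $|\xi|^k|\hat v(\xi)|\le\|v^{(k)}\|_\infty$, so
\begin{equation}\label{eq:Fourier}
 \|v\|^N_\rho\ge|\hat v(\xi)|\,e^{\om_N(|\xi|/\rho)}.
\end{equation}

The following notion lets us treat both types of classes at once.
A \emph{test sequence} is a sequence of pairs $(M^{(\ell)},N^{(\ell)})_{\ell\ge1}$ in $\fM$ with $M^{(\ell+1)}\le M^{(\ell)}\le N^{(\ell)}\le N^{(\ell+1)}$ such that
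\begin{itemize}
 \item in the Roumieu case, $M^{(\ell)}$ is independent of $\ell$ and each element of $\fM$ lies below some $N^{(\ell)}$;
 \item in the Beurling case, $N^{(\ell)}$ is independent of $\ell$ and each element of $\fM$ lies above some $M^{(\ell)}$.
\end{itemize}
In both cases $\cA:=\bigcap_\ell\cB^{(M^{(\ell)})}$ is contained in $\EM(\R^d)$.

The map $M\mapsto\sum_k2^{-k}\arctan M_k$ embeds the ordered set $\fM$ into $\R$, so $\fM$ has countable cofinal and coinitial subsets.
Hence, if $\fM$ violates one of our conditions $[\mathsf P]$, there is a test sequence all of whose pairs violate $\mathsf P$.
In the Roumieu case $M^{(1)}$ can be taken above any given element of $\fM$.

\subsection{Condensation of singularities}

\begin{definition*}
Let $M\le N$ be weight sequences and let $\cF\subseteq\cB^{(M)}$ be a non-empty set of real valued periodic functions.
The pair $(M,N)$ is \emph{unstable on $\cF$} if for every $F\in\cF$ there is a sequence $F_n\in\cF$ such that
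\[
 F_n^2\to F^2\text{ and }F_n^3\to F^3\text{ in }\cB^{(M)},\qquad\|F_n\|^N_\rho\to\infty\text{ for every }\rho>0.
\]
\end{definition*}

Taking cube roots, we see that then $F_n\to F$ uniformly.
Since $\|F\|^N_\rho<\infty$, the last requirement is equivalent to $\|F_n-F\|^N_\rho\to\infty$.

\begin{lemma}\label{lem:condensation}
If all pairs of a test sequence are unstable on the same set $\cF\subseteq\cA$, then there is a counterexample on $\R^d$.
\end{lemma}

\begin{proof}
Let $\cK_\ell$ be the set of smooth periodic $v$ with $\|v\|^{N^{(\ell)}}_\ell\le\ell$.
It is closed under uniform convergence, by the Arzel\`a--Ascoli theorem.
Every periodic function in $\EM(\R^d)$ lies in some $\cK_\ell$.

Start with any $F_0\in\cF$. By instability we can choose, one after the other, functions $F_\ell\in\cF\setminus\cK_\ell$ with
\begin{gather*}
 \|F_\ell^k-F_{\ell-1}^k\|^{M^{(\ell)}}_{1/\ell}\le2^{-\ell}\quad(k=2,3),\\
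 \|F_\ell-F_{\ell-1}\|_\infty\le2^{-\ell}\min\{1,\Delta_1,\dots,\Delta_{\ell-1}\},
\end{gather*}
where $\Delta_\ell>0$ is the uniform distance from $F_\ell$ to $\cK_\ell$.
The uniform limit $F$ satisfies $\|F-F_\ell\|_\infty<\Delta_\ell$, so it lies in no $\cK_\ell$.
For $k=2,3$ the sequence $(F_\ell^k)_\ell$ is Cauchy in each of the spaces whose intersection is $\cA$. Hence $F^2,F^3\in\cA$.
\end{proof}

\subsection{Plateaus}

Failure of moderate growth means that the associated functions are almost constant on long intervals.

\begin{definition*}
A \emph{plateau} of a pair $M\le N$ is a sequence $(t_n,w_n)$, with integers $t_n\to\infty$ and real numbers $w_n$, such that for every $C\ge1$ and all large $n$
\begin{equation}\label{eq:plateau}
 w_n\le\om_N(t_n/C),\qquad\om_M(Ct_n)\le1.1\,w_n.
\end{equation}
\end{definition*}

\begin{lemma}\label{lem:plateau}
Let $M\le N$ be weight sequences.
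\begin{enumerate}
 \item If $(M,N)$ violates $\mg_{1.1}$, it has a plateau.
 \item If $(M,N)$ violates $\wmg_{1.1}$, it has a plateau with $\om_M^\circ(t_n)=o(w_n)$.
 \item If $(M,N)$ violates $\dc_{1/2}$, there is a sequence $(t_n,w_n)$ as in the definition, but with the second inequality in \eqref{eq:plateau} replaced by $\om_M(Ct_n)\le w_n+\frac12\log t_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_n$ be a point at which the respective inequality fails with $C=n^2$.
Then $\theta_n\to\infty$.
Put $t_n:=\lceil n\theta_n\rceil$ and $w_n:=\om_N(\theta_n)$.
For fixed $C$ and large $n$ we have $\theta_n\le t_n/C$ and $Ct_n\le n^2\theta_n$, which gives the two required inequalities.
In case (2), $\om_M^\circ(t_n)\le2n\,\om_M^\circ(\theta_n)\le2.2\,w_n/n$ for large $n$.
\end{proof}

From now on we mostly drop the index $n$.
Limits and the symbols $O$, $o$ refer to $n\to\infty$, and inequalities are meant for large $n$.
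In all three cases $\log t=o(w)$, since $\log t=o(\om_M(t))$.
For a plateau, \eqref{eq:Bernstein} and \eqref{eq:Fourier} therefore give two rules.
\begin{itemize}
 \item[(S)] If $v=v_n$ are trigonometric polynomials of degree $O(t)$ with $\|v\|_\infty\le t^{O(1)}e^{-1.2w}$, then $v\to0$ in $\cB^{(M)}$.
 \item[(L)] If $v=v_n$ are smooth periodic functions on $\R$ with $|\hat v(\xi)|\ge t^{-O(1)}e^{-0.9w}$ for some $\xi=\xi_n\ge t/10$, then $\|v\|^N_\rho\to\infty$ for every $\rho>0$.
\end{itemize}
So an oscillation $u$ of frequency $t$ and amplitude $e^{-0.6w}$ is large, whereas $u^2$ and $u^3$ are small.
In view of \eqref{eq:algebra}, the difficulty is to make the mixed term $\phi u$ small as well.

\subsection{Counterexamples on the line}

If cutoff functions exist, the mixed term can be made zero.

\begin{proposition}\label{prop:nq}
If $\EM$ is non-quasianalytic and $\fM$ violates $[\mg]$, there is a counterexample on $\R$.
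\end{proposition}

\begin{proof}
Choose a test sequence whose pairs violate $\mg_{1.1}$ and for which $\cA$ contains a non-zero function with compact support.
Let $\cF$ consist of the real periodic functions in $\cA$ that vanish on some open interval.
Fix $F\in\cF$, a pair $(M,N)$ of the test sequence, and a plateau of it.
The algebra $\cA$ is invariant under conjugation, translation, and dilation.
So there is a periodic $\chi\in\cA$ with $\chi\ge0$, $\chi\not\equiv0$, and $\chi F=0$, such that $\chi$ and $F$ vanish on a common interval.

Put $u:=e^{-0.6w}\chi\cos(tx)$ and $F_n:=F+u\in\cF$.
Then $Fu=0$, and $u^2,u^3\to0$ in $\cB^{(M)}$ by (S).
Since $\hat u(t)=\frac12e^{-0.6w}(\hat\chi(0)+o(1))$, rule (L) applies to $u$.
Thus $(M,N)$ is unstable on $\cF$, and Lemma \ref{lem:condensation} applies.
\end{proof}

Without derivation closedness it is enough to gain one power of $t$, and a real zero provides that.

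\begin{proposition}\label{prop:dc}
If $\fM$ violates $[\dc]$, there is a counterexample on $\R$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of all $G\sin x$, where $G$ is a real trigonometric polynomial with $G(0)\ne0$.
By Lemmas \ref{lem:omega} and \ref{lem:condensation}, it suffices to show that each pair $M\le N$ violating $\dc_{1/2}$ is unstable on $\cF$.
Take $(t,w)$ from Lemma \ref{lem:plateau}(3), and let $F=G\sin x\in\cF$. Put
\[
 \eta:=t^{-3/4}e^{-w},\qquad u:=\eta\,F\cos(4tx)\Big(\frac{\sin tx}{\sin x}\Big)^2,\qquad F_n:=F+u.
\]
Then $F_n\in\cF$.
We have $Fu=\eta\,G^2\cos(4tx)\sin^2(tx)$ and $\|u\|_\infty=O(\eta t)$.
As $\eta t^2\to0$, the trigonometric polynomials $Fu$, $u^2$, $u^3$ have supremum norm $O(\eta)$, and their degree is $O(t)$.
By \eqref{eq:Bernstein}, each of their norms $\|\cdot\|^M_\rho$ is $O(t^{-1/4})$. So \eqref{eq:algebra} applies.

Evaluation at $x=\pi/(2t)$ gives $\|u\|_\infty\ge c\,\eta t$ with a constant $c>0$.
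All frequencies of $u$ have modulus at least $t$.
Bohr's inequality \cite{Bohr35} states that $\|v\|_\infty\le\frac{\pi}{2t}\|v'\|_\infty$ for every trigonometric polynomial $v$ with this property.
Hence $\|u^{(k)}\|_\infty\ge(2t/\pi)^k\|u\|_\infty$ for all $k$, and
\[
 \|u\|^N_\rho\ge c\,\eta t\,e^{\om_N(2t/(\pi\rho))}\ge c\,t^{1/4}\to\infty.\qedhere
\]
\end{proof}

The two remaining constructions use complex zeros.
We take $\phi=1-\zeta$ and let $u$ be a multiple of a geometric sum in $\zeta$, so that $\phi u$ telescopes.
On the line this leads to an infinite product of Riesz type.

\begin{proposition}\label{prop:wmg}
If $\fM$ violates $[\wmg]$, there is a counterexample on $\R$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of trigonometric polynomials $F\ge0$ with $F\not\equiv0$.
We show that each pair $M\le N$ violating $\wmg_{1.1}$ is unstable on $\cF$.
Fix $F\in\cF$ and a plateau as in Lemma \ref{lem:plateau}(2).

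After passing to a subsequence, there are integers $s=s_n$ with
\begin{equation}\label{eq:s}
 \deg F<s=o(t),\qquad sw/t-\om_M(Cs)\to\infty\quad\text{for every }C>0.
\end{equation}
Indeed, since $\om_M^\circ(t)=o(w)$, there are $\sigma=\sigma_n\in(0,t]$ and $\ep=\ep_n\to0$ with
\[
 1+\om_M(\sigma)=\ep\,\sigma w/t.
\]
If $\sigma$ is bounded along a subsequence, then $w/t\to\infty$ along it, and $s:=\deg F+1$ will do.
Otherwise $\sigma\to\infty$, and we take $s:=\lceil\sqrt\ep\,\sigma+\sqrt\sigma\,\rceil$.
Then $s\to\infty$, $s=o(\sigma)$, and $sw/t\ge(1+\om_M(\sigma))/\sqrt\ep$, which gives \eqref{eq:s}.

Put $r:=e^{-sw/t}$, $J:=\lceil t/s\rceil$, $\eta:=e^{-0.6w}$, and
\[
 \zeta:=re^{isx},\qquad\phi:=1-\zeta,\qquad u:=\eta\sum_{l=0}^{J-1}\zeta^l,\qquad F_n:=F\,|\phi+u|^2.
\]
By \eqref{eq:s} and \eqref{eq:Bernstein}, $r\to0$ and $\phi\to1$ in $\cB^{(M)}$.
We have $\phi u=\eta-\eta\zeta^J$ with $|\zeta|^J\le e^{-w}$, and $\|u\|_\infty\le\eta t$.
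So $F_n\in\cF$, and $\phi u,u^2,u^3\to0$ in $\cB^{(M)}$ by (S).
By \eqref{eq:algebra}, $(\phi+u)^k\to1$ and hence $F_n^k\to F^k$ in $\cB^{(M)}$ for $k=2,3$.

Now let $l:=\lfloor t/(5s)\rfloor$. Then $2\le l\le J-2$, $ls\ge t/10$, and $r^l\ge e^{-0.2w}$.
Consider the Fourier coefficient at $ls$ of
\[
 |\phi+u|^2=|\phi|^2+\phi\bar u+\bar\phi u+|u|^2.
\]
The first two terms do not contribute, the third contributes $\eta r^l(1-r^2)$, and the fourth has non-negative coefficients.
All frequencies of $|\phi+u|^2$ are multiples of $s>\deg F$. Therefore
\[
 \widehat{F_n}(ls)\ge\hat F(0)\,\eta r^l(1-r^2)\ge\tfrac12\hat F(0)\,e^{-0.8w}.
\]
Since $\hat F(0)>0$, rule (L) applies to $F_n$.
\end{proof}

\subsection{A counterexample in the plane}

In two variables a fixed function, such as $y^2-ix$, has complex zeros at every small distance from the real plane, and they approach it tangentially.
Thilliez \cite{Thilliez01} showed that such tangency causes a loss of regularity under division in non-quasianalytic classes.
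Belotto da Silva and Kiro \cite{BK26} recently constructed quasianalytic weights for which the same happens.
We use this geometry for an arbitrary weight matrix without moderate growth.
Here the divisor changes at each step, so we must arrange that the tangency survives.

The cutoff function in $y$ will be replaced by a trigonometric polynomial of degree $O(\sqrt{tw})$.
The next lemma shows that this degree lies below the plateau.

\begin{lemma}\label{lem:plateau2}
Let $\fM$ satisfy $[\wmg]$ and violate $[\mg]$.
Then there is a test sequence each pair $(M,N)$ of which has a plateau such that, for every $C\ge1$,
\begin{equation}\label{eq:plateau2}
 w=o(t)\qquad\text{and}\qquad\om_M(C\sqrt{tw})\le0.7\,w\quad\text{for large }n.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:omega}, there is a test sequence with the following property.
For each of its pairs $(M,N)$ there is $L\in\fM$ with $L\le M$ such that $(L,M)$ satisfies $\wmg_{10}$ and $(L,N)$ violates $\mg_{1.1}$.
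In the Roumieu case, first choose $L$ such that $(L,N)$ violates $\mg_{1.1}$ for all $N$, and then choose $M$.
In the Beurling case, first choose $N$ such that $(L,N)$ violates $\mg_{1.1}$ for all $L$, and then choose $L$ for each $M\le N$.

Take a plateau of $(L,N)$. It is also one of $(M,N)$, since $\om_M\le\om_L$.
For some $H\ge1$ we have
\[
 10\,\om_M(s)\le\om_L(Hs)+Hs,\qquad s\ge1.
\]
For $s=t/C$ this gives $10w\le1.1w+Ht/C$. As $C$ is arbitrary, $w=o(t)$.
For $s=w/H$ it gives $10\,\om_M(w/H)\le\om_L(t)+w\le2.1w$.
Since $\om_M$ is convex in $\log t$,
\[
 \om_M(C\sqrt{tw})\le\tfrac12\om_M(w/H)+\tfrac12\om_M(C^2Ht)\le0.105\,w+0.55\,w.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:plane}
If $\fM$ violates $[\mg]$, there is a counterexample on $\R^2$.
\end{proposition}

\begin{proof}
If $\fM$ violates $[\wmg]$, we add a dummy variable to the function from Proposition \ref{prop:wmg}. So assume that $[\wmg]$ holds.

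Let $(x,y)$ be the coordinates on $\R^2$ and $\tau:=\sin^2y$.
Let $\cZ$ be the set of all
\[
 \zeta=(1-\tau)e^{ix}+\tau^2R,
\]
where $R$ is a trigonometric polynomial in $(x,y)$ with $\|R\|_\infty<\frac12$.
Each $\zeta\in\cZ$ satisfies $|\zeta|\le1-\tau/2$.
Put $\cF:=\{|1-\zeta|^2:\zeta\in\cZ\}$.
By Lemmas \ref{lem:condensation} and \ref{lem:plateau2}, it suffices to show that a pair $M\le N$ which has a plateau with \eqref{eq:plateau2} is unstable on $\cF$.
Fix $\zeta\in\cZ$, and let $\phi:=1-\zeta$ and $F:=|\phi|^2$.
These three functions do not depend on $n$, and the $O$-constants may depend on them.

\emph{Step 1: localization.}
Put $\tau_0:=w/(20t)$, so that $1/t\le\tau_0\to0$. Choose $y_0$ with $\sin y_0=\sqrt{\tau_0}$.
With $a:=\lceil2e/\sqrt{\tau_0}\,\rceil$ define
\[
 \psi(y):=\Big(\frac{\sin(a(y-y_0))}{a\sin(y-y_0)}\Big)^{\lceil w\rceil}.
\]
This is a trigonometric polynomial of degree $O(\sqrt{tw})$ with $|\psi|\le1$ and $\psi(y_0)=1$.
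Let $J:=160t$.
Where $\tau\le\tau_0/4$, we have $|\sin(y-y_0)|\ge|\sin y_0|-|\sin y|\ge\sqrt{\tau_0}/2$, and so $|\psi|\le e^{-w}$.
Where $\tau\ge\tau_0/4$, we have $|\zeta|^J\le e^{-J\tau_0/8}=e^{-w}$. Thus
\begin{equation}\label{eq:psizeta}
 \|\psi\zeta^J\|_\infty\le e^{-w}.
\end{equation}

\emph{Step 2: the perturbation.} Put
\[
 \eta:=e^{-0.8w},\qquad u:=\eta\,\tau^2\psi\sum_{l=0}^{J-1}\zeta^l,\qquad F_n:=|\phi+u|^2.
\]
Since $\eta J\to0$, we have $\zeta-u\in\cZ$, and so $F_n\in\cF$.
The degree of $u$ is $O(t)$ and $\|u\|_\infty\le\eta J$. Hence $u^2,u^3\to0$ in $\cB^{(M)}$, by (S). The mixed term is
\[
 \phi u=\eta\tau^2\psi-\eta\tau^2\psi\zeta^J.
\]
By \eqref{eq:Bernstein} and \eqref{eq:plateau2}, for each $\rho$ we eventually have $\|\eta\tau^2\psi\|^M_\rho\le e^{-0.1w}$.
The second summand tends to $0$ in $\cB^{(M)}$, by \eqref{eq:psizeta} and (S).
So \eqref{eq:algebra} gives $(\phi+u)^k\to\phi^k$, and hence $F_n^k\to F^k$, in $\cB^{(M)}$ for $k=2,3$.

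\emph{Step 3: the lower bound.}
On the line $y=y_0$ the function $\phi$ has no zeros, and $u=\eta\tau_0^2(1-\zeta^J)/\phi$.
By \eqref{eq:psizeta}, we have on this line
\begin{equation}\label{eq:line}
 F_n-F=\bar\phi u+\phi\bar u+|u|^2=\eta\tau_0^2\Big(\frac{\bar\phi}{\phi}+\frac{\phi}{\bar\phi}\Big)+O(t^2e^{-1.6w}).
\end{equation}
Write $\phi(x,y_0)=\alpha(e^{ix})$ and $\overline{\phi(x,y_0)}=\beta(e^{ix})$ with Laurent polynomials $\alpha$ and $\beta$. Then
\[
 \alpha(z)=1-(1-\tau_0)z+O(\tau_0^2),\qquad\beta(z)=1-(1-\tau_0)z^{-1}+O(\tau_0^2).
\]
As $R$ is fixed, the error terms and their derivatives are $O(\tau_0^2)$ uniformly on $\frac12\le|z|\le2$.
By Rouch\'e's theorem, $\alpha$ has exactly one zero $z_0$ in this annulus, and
\[
 z_0=1+\tau_0+O(\tau_0^2),\qquad\alpha'(z_0)\to-1,\qquad\beta(z_0)=2\tau_0+O(\tau_0^2).
\]
On $1\le|z|\le2$ we have $|\beta|\ge\tau_0-O(\tau_0^2)>0$.
On $|z|=2$ both $|\alpha|$ and $|\beta|$ lie between $\frac14$ and $4$.
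Moving the contour to $|z|=2$, we get
\[
 \frac1{2\pi i}\int_{|z|=1}\Big(\frac\beta\alpha+\frac\alpha\beta\Big)\frac{dz}{z^{t+1}}=-\frac{\beta(z_0)}{\alpha'(z_0)\,z_0^{t+1}}+O(2^{-t}).
\]
Here $|z_0|^{-t-1}\ge e^{-2\tau_0t}=e^{-0.1w}$, and $2^{-t}=o(\tau_0e^{-0.1w})$ because $w=o(t)$.
So the left-hand side has modulus at least $\tau_0e^{-0.1w}$.
By \eqref{eq:line}, the $t$-th Fourier coefficient of $(F_n-F)(\cdot,y_0)$ has modulus at least
\[
 \tau_0^3e^{-0.9w}-O(t^2e^{-1.6w})\ge\tfrac12t^{-3}e^{-0.9w}.
\]
By (L), $\|F_n-F\|^N_\rho\ge\|(F_n-F)(\cdot,y_0)\|^N_\rho\to\infty$ for every $\rho>0$.
\end{proof}

\subsection{Necessity in Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:necproof}

Suppose that (3), respectively (3$'$), fails.
Then there is a counterexample $F$ on $\R^{d_0}$ for some $d_0\le\min\{d,2\}$.
For Theorem \ref{thm:A} this follows from Propositions \ref{prop:nq} and \ref{prop:plane}, and for Theorem \ref{thm:B} from Propositions \ref{prop:dc} and \ref{prop:wmg}.
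Since membership in $\EM$ is local, there is a point $x_0$ in no neighborhood of which $F$ is of class $\EM$.
Choose an affine surjection $\lambda:\R^d\to\R^{d_0}$ with $x_0\in\lambda(U)$, and put $f:=F\circ\lambda|_U$.
Then $f^k\in\EM(U)$ for all $k\ge2$.
But $f\notin\EM(U)$, because $\lambda$ has an affine right inverse that takes $x_0$ into $U$.
So (2) fails, and both theorems are proved. \qed

Corollary \ref{cor:DC} follows by Lemma \ref{lem:ai}, since $m_k^{1/k}$ is increasing if $m$ is log-convex.

\begin{remark}\label{rem:examples}
Let us illustrate Theorem \ref{thm:B} by two weight sequences.

(a) Choose integers $1=k_1<k_2<\cdots$ with $\log k_i\ge i!$ for $i\ge2$, and let $\mu_k:=k\cdot i!$ for $k_i\le k<k_{i+1}$.
Then $m$ is log-convex and $\mu_k\le k\log k$ for large $k$, so $\cE^{[M]}$ is quasianalytic and derivation closed.
Moderate growth would give $\mu_{k+1}^k\le M_{2k}/M_k\le C^{2k}M_k\le C^{2k}\mu_k^k$, whereas $\mu_{k_i}/\mu_{k_i-1}\ge i$ for $i\ge2$.
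So Corollary \ref{cor:DC} applies to $M$.

(b) Let $k_i:=2^{2^i}$ for $i\ge1$. Put $\mu_k:=1$ for $k<k_1$ and $\mu_k:=i\,k_{i+1}$ for $k_i\le k<k_{i+1}$.
Then $\mu_k/k\to\infty$, $\mu_k\le k^3$, and $\sum_k1/\mu_k=\infty$.
So $\cE^{[M]}$ contains the analytic functions and is derivation closed and quasianalytic.
Write $K:=k_{i+1}$, $s:=iK$, and $t:=K^{5/4}$.
We have $\om_M(s)\le\sqrt K\log s$, and $\om_M(\theta)=\om_M(s)+(K-1)\log(\theta/s)$ for $s\le\theta\le K^2$.
As $i\to\infty$, it follows that $\om_M(Ct)\sim\frac14K\log K$ for every $C\ge1$, while $\om_M^\circ(t)\le\frac ts(1+\om_M(s))=o(K)$.
Hence $[\wmg]$ fails, and Joris's theorem is false for $\cE^{[M]}$ even on the line.
\end{remark}

\section{On infinite dimensional domains}\label{sec:Banach}

The definition of $\EM(U)$ makes sense for open subsets $U$ of a real Banach space.
Let $U$ be a $c^\infty$-open subset of a convenient vector space $E$; see \cite{KM97}.
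A smooth function on $U$ is of class $\EM$ if its restriction to $U\cap E_B$ is, for every Banach space $E_B$ spanned by a closed, absolutely convex, bounded set $B\subseteq E$; cf.\ \cite[Section 3]{NRS22}.

\begin{theorem}
Let $U$ be a non-empty open subset of a Banach space $E$, or a non-empty $c^\infty$-open subset of a convenient vector space $E$, where $\dim E\ge2$.
Then conditions \textup{(1)}, \textup{(2)}, \textup{(3)} of Theorem \ref{thm:A} are equivalent.
\end{theorem}

\begin{proof}
Smoothness can be tested along smooth curves, so the $C^\infty$ version of Joris's theorem holds on $U$.
The proof of (3) $\Rightarrow$ (1) in Section \ref{sec:suffproof} uses derivatives only at the points of $K$, and its constants do not depend on the dimension.
It is therefore valid on Banach spaces, and the convenient case follows by restriction to the spaces $E_B$.
For (2) $\Rightarrow$ (3) we argue as in Section \ref{sec:necproof} with a continuous affine surjection $\lambda:E\to\R^2$, which exists by the Hahn--Banach theorem.
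\end{proof}

\section{More general nonlinear conditions}\label{sec:nonlinear}

Let $\Phi=(\Phi_1,\dots,\Phi_s):(\R,0)\to(\R^s,0)$ be a smooth germ with $\Phi_1(t)=t^p$.
Call $\Phi$ \emph{primitive} if the exponents that occur in its Taylor series have greatest common divisor $1$.
Joris and Preissmann \cite{JP87} proved that, for primitive $\Phi$, a continuous germ $f:(\R^d,0)\to(\R,0)$ is smooth whenever $\Phi\circ f$ is.
For admissible $\fM$ and \emph{analytic} $\Phi$, the analogue in $\EM$ is \cite[Theorem 4.1]{NRS22}.
For $\Phi$ of class $\EM$ the method used there loses regularity; see \cite[Remark 4.4]{NRS22}.
We show that no loss occurs.
Admissible weight matrices satisfy the hypotheses below, by \cite[Remark 4.3]{NRS22}.

\begin{theorem}\label{thm:Phi}
Let $\fM$ satisfy $[\ai]$ and $m_k^{1/k}\to\infty$ for all $M\in\fM$.
Assume that Joris's theorem holds for $\EM$ in dimension $d$.
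Let $\Phi$ be a primitive germ of class $\EM$.
If $f:(\R^d,0)\to(\R,0)$ is a continuous germ and $\Phi\circ f$ is of class $\EM$, then so is $f$.
\end{theorem}

\begin{proof}
We may assume $p\ge2$. The germ $f$ is smooth by \cite{JP87}, and $\fM$ satisfies $[\dc]$ by Theorems \ref{thm:A} and \ref{thm:B}.

For a generic linear combination $\vh$ of $\Phi_2,\dots,\Phi_s$ there is an integer $b$ such that $p$ and the exponents less than $b$ in the Taylor series of $\vh$ have greatest common divisor $1$.
Write $\vh=\vh_0+t^b\vh_1$ with a polynomial $\vh_0$ of degree less than $b$.
By $[\dc]$, $\vh_1$ is of class $\EM$.
Let $\xi$ run through the $p$-th roots of unity other than $1$.
None of the polynomials $\vh_0(t)-\vh_0(\xi t)$ is zero, so there is $c>0$ with
\begin{equation}\label{eq:separation}
 |\vh_0(t)-\vh_0(\xi t)|\ge2c\,|t|^{b-1}\qquad\text{for small }t\in\C.
\end{equation}
Put $q:=pb+1$. Since $f^p$ is of class $\EM$, it suffices to show that $f^q$ is.

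Fix a small compact neighborhood $K$ of $0$ on which $|f|\le1$.
Prescribe $M$ in the Roumieu case and $N$ in the Beurling case.
Chaining $[\dc]$ $p+1$ times and then $[\ai]$, we obtain a pair $(M,N)$ in $\fM$ and $H\ge1$ with
\[
 m_{l+i}\le H^{l+1}n_k^{l/k}\qquad(k\ge1,\ 0\le l\le k,\ 0\le i\le p+1).
\]
Suppose that $\|f^p\|^M_{K,\rho}$, $\|\vh\circ f\|^M_{K,\rho}$, and $\|\vh_1\|^M_{f(K),\rho}$ are at most $B<\infty$.
Put $R:=(2H\rho\,n_k^{1/k})^{-1}$, which tends to $0$ as $k\to\infty$.
If $|a_l|\le B\rho^lm_l$ for all $l$, then
\begin{equation}\label{eq:tail}
 \Big|\sum_{l=i}^ka_lz^l\Big|\le2BH(\rho|z|)^i\qquad(|z|\le R,\ 0\le i\le p+1).
\end{equation}

Let $x\in K$, $\|v\|=1$, and $t_0:=f(x)$.
Let $P$ and $Q$ be the Taylor polynomials of order $k$ at $z=0$ of $f(x+zv)^p$ and $\vh(f(x+zv))$.
By the Leibniz rule, for $l\le p$ the coefficient of $z^l$ in $P$ is $O(|t_0|^{p-l})$, with a constant that depends only on $p$, $f$, and $K$.
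The remaining terms are estimated by \eqref{eq:tail} with $i=p+1$.
So there is $C_1\ge1$, depending only on $p$, $f$, and $K$, such that with $r:=R/(6C_1)$ and for large $k$
\begin{equation}\label{eq:P}
 |P(z)-t_0^p|\le C_1r\max\{|t_0|,r\}^{p-1}\qquad(|z|\le r).
\end{equation}
Here and below, the threshold for $k$ is independent of $x$ and $v$.
We claim that, for large $k$, the function $f(x+zv)^q$ has the same $k$-jet at $0$ as a holomorphic function $S$ on $|z|<r$ which is bounded independently of $k$, $x$, and $v$.

If $|t_0|\ge2C_1r$, then $|P/t_0^p-1|\le\frac12$ by \eqref{eq:P}, and we take $S:=t_0^q(P/t_0^p)^{q/p}$.

If $|t_0|<2C_1r$, then $|P(z)|\le(3C_1r)^p$ for $|z|\le r$.
Put $T:=\vh_0+t^bT_1$, where $T_1$ is the Taylor polynomial of order $k$ of $\vh_1$ at $t_0$.
Then $T$ and $\vh$ have the same $k$-jet at $t_0$.
For $|t|<4C_1r$ we have $|t-t_0|\le R$, so $|T_1(t)|\le2BH$ by \eqref{eq:tail}.
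For large $k$, \eqref{eq:separation} thus gives $|T(t)-T(\xi t)|\ge c|t|^{b-1}$ on this disk.
Consider the Lagrange interpolation polynomial
\[
 G(w,y):=\sum_{t^p=w}t^q\prod_\xi\frac{y-T(\xi t)}{T(t)-T(\xi t)},\qquad0<|w|<(4C_1r)^p,\ y\in\C.
\]
It is holomorphic in $(w,y)$.
Since $q\ge(p-1)(b-1)$, we have $|G(w,y)|\le C_2(1+|y|)^{p-1}$ with $C_2$ independent of $k$ and $x$.
Hence $G$ extends holomorphically across $w=0$, and $G(t^p,T(t))=t^q$ for $|t|<4C_1r$.
Now $P$ and $Q$ have the same $k$-jets at $0$ as $f(x+zv)^p$ and $T(f(x+zv))$, and $|Q(z)|\le2BH$ for $|z|\le r$.
So $S:=G(P,Q)$ proves the claim.

By the Cauchy estimates, $|d_v^k(f^q)(x)|\le C_3\,k!\,r^{-k}=C_3(12C_1H\rho)^kN_k$ for large $k$, uniformly in $x$ and $v$.
As $C_1$ and $H$ do not depend on $\rho$, polarization shows that $f^q$ is of class $\EM$ near $0$.
\end{proof}

\end{document}
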